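# Length Laws for Localized Traveling Wave Convection in Binary Fluid Mixtures with Strong Soret Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fronts and long localized traveling waves (LTWs) in binary mixtures are analyzed near the separation ratio $\psi_*\simeq-0.4$ at which the crossing of the two front velocities reaches the end of the front branch. The full hydrodynamic equations are expanded in lateral gradients about strongly nonlinear states, whose existence and nondegeneracy are assumed. The wake behind the growth interface and the LTW length are obtained in closed form. For $\psi>\psi_*$ the length diverges logarithmically. For $\psi<\psi_*$, where simulations suggested that it stays finite, it diverges as an inverse square root, and the LTW band reaches the range of extended waves. The same laws are derived, without such assumptions, in a Ginzburg-Landau model with a concentration wake. Its long pulses are stable for either direction of drift, which answers a question of Jung and Lücke.

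## I. INTRODUCTION

A binary mixture heated from below is a standard example of pattern formation far from equilibrium [1]. For negative separation ratio $\psi$ the Soret effect stabilizes the quiescent layer, while convection mixes the fluid and removes this stabilization. The feedback produces subcritical traveling waves (TWs). It also produces LTWs, which are slowly drifting patches of traveling rolls surrounded by fluid at rest [2,3].

*Fronts and localized waves.* Jung and Lücke [4,5] compared LTWs with fronts by simulating the field equations. They found that the interface at which rolls grow selects the frequency and the drift, and that a concentration wake behind it holds the other interface at a distance $l$. This length diverges at the reduced Rayleigh number $r^F_{eq}$ where the two front velocities agree. The law of divergence was not determined.

For $\psi\lesssim-0.4$ the velocities no longer cross. There $l$ appeared to remain finite, and the LTW band appeared to lie entirely below the lowest Rayleigh number $r^{TW}_{min}$ of extended TWs [5]. Later numerical work has treated supercritical fronts [6] and has computed LTWs by continuation [7]. We know of none that settles these points.

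*Models.* Riecke [8] coupled a Ginzburg-Landau equation to a mean concentration mode. In its dispersionless version Herrero and Riecke [9] obtained a logarithmic length law, but found stable long pulses only for backward drift (see also [10]). The simulations show both directions. Jung and Lücke [5] therefore asked whether advection of the concentration mode by the rolls would stabilize forward drift.

*Folds of wave trains.* We use several ideas from dynamical systems. These are the counting of sources and sinks [11,12], the quadratic wave number equation at a fold of wave trains [13], and the gluing of fronts in exponentially weighted norms [14]. The slow passage near such a fold has been used to construct truncated contact defects [15]. Logarithmic and inverse square root laws meet in the saddle-node separatrix loop of planar flows [16], and both kinds of limit occur for excitable pulses [17]. Our contribution is to show how this structure arises for LTWs and what it implies for them.

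*This work.* Let $r_F$ be the lower end of the front branch and $w$ the difference of the two front velocities there. Our main result is the leading-order length law

$$
\frac{\gamma w}{b\,n}\,l=\sqrt Z\,\cot\sqrt Z,\qquad Z=\frac{\gamma m}{b^2}\,(r_F-r)\,l^2<\pi^2 . \tag{1.1}
$$

The positive coefficients $b$ and $\gamma$ belong to extended TWs, and $m$ and $n$ to single fronts. The law holds for both signs of $w$, and in both cases $l$ is unbounded.

For the field equations, (1.1) is derived by matched asymptotic expansions. The derivation is conditional on the assumptions of Sec. II A 2, and we do not prove convergence of the expansions. Neither the amplitude nor the Péclet number is taken to be small. The model of Sec. III D needs no numerical input.

We scale variables as in [5]. Let $(-\partial_z\chi,\partial_x\chi)$ be the velocity, and let $\theta$ and $c$ be the deviations of temperature and concentration from conduction. Then

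$$
\begin{aligned}
\partial_t\nabla^2\chi+J(\chi,\nabla^2\chi)&=\sigma\nabla^4\chi+\sigma R_c^0\,r\,\partial_x(\theta+c),\\
\partial_t\theta+J(\chi,\theta)&=\partial_x\chi+\nabla^2\theta,\\
\partial_tc+J(\chi,c)&=\psi\,\partial_x\chi+L\nabla^2(c-\psi\theta).
\end{aligned}\tag{1.2}
$$

Here $J(\chi,f)=\chi_xf_z-\chi_zf_x$, $\sigma$ and $L$ are the Prandtl and Lewis numbers, and $R_c^0$ is the critical Rayleigh number of the pure fluid. At $z=\pm1/2$ we impose $\chi=\partial_z\chi=\theta=\partial_z(c-\psi\theta)=0$. We abbreviate (1.2) as $E[U]=0$ with $U=(\chi,\theta,c)$. The time derivative enters $E$ as $B\,\partial_tU$, where $B=\mathrm{diag}(\nabla^2,1,1)$.

Section II treats the two kinds of fronts. Section III joins them into LTWs and solves the model. Section IV compares the results with published simulations, and Sec. V concludes.

## II. FRONTS

### A. Methods of characterization

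#### 1. Definitions

The phase travels to the right, or downstream. Following [5], a $+$front has quiescent fluid upstream and a $-$front has it downstream. A coherent state is $2\pi$-periodic in $\tau=\omega t$ in the frame $\xi=x-vt$.

We restrict all fields to the symmetry class $U(\xi,-z,\tau+\pi)=-U(\xi,z,\tau)$. It is compatible with (1.2) and excludes the neutral shift of the mean concentration. The quiescent state is taken to be stable.

Extended TWs $U_0(\vartheta,z)$, with $\vartheta=kx-\Omega t$, lie on a nose-shaped surface $r=r^{TW}(k,\Omega)$ [4]. Inside a coherent state $\Omega=\omega+vk$, so the relevant section of this surface is

$$
G(k)=r^{TW}(k,\omega+vk). \tag{2.1}
$$

Near the nose $G$ has a minimum at some $k_f$, which we call the *fold*. We write

$$
G(k)-r=\Delta+\gamma q^2+O(q^3),\qquad q=k-k_f . \tag{2.2}
$$

The fold differs from the usual saddle node, which is taken at fixed $k$. The two coincide at the tip of the nose.

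The TW of a $+$front must satisfy $G(k)=r$. The front branch therefore ends at the value $r_F(\psi)$ where $\Delta=0$. Let $v_F^+$ be the velocity of a $+$front, and $v_F^-$ that of the $-$front with the same TW. We define

$$
w(\psi)=(v_F^+-v_F^-)\big|_{r=r_F}. \tag{2.3}
$$

The data of [5] give $w>0$ at moderate coupling and, by extrapolation, $w<0$ beyond $\psi_*\simeq-0.4$. We expand about $\psi=\psi_*$, $r=r_F$, where $w=0$. We count $q$ and $\psi-\psi_*$ as $O(\delta)$, and $\Delta$ as $O(\delta^2)$.

#### 2. Assumptions

Perturbations of fronts are measured with the weight $e^{-\eta\xi}$, where $\eta>0$ is small. They must thus decay upstream but may persist downstream. At the expansion point we assume the following.

**(A) Fold wave.** The linearization $\mathcal L_0$ of $E$ about the fold wave, acting on periodic functions of $\vartheta$, has the single null vector $\partial_\vartheta U_0$. Its adjoint null vector $Y$ satisfies $\langle Y,\partial_rE\rangle\neq0$. Moreover $\gamma>0$, and the number $b$ in (2.6) is nonzero. Changes of phase and wave number are the only spatially neutral disturbances with the period of the front.

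**(B) $+$Front.** There is a $+$front $U^+$ whose wave number decreases towards $k_f$ along the slow wake described below. Zero is an isolated Floquet exponent of algebraic multiplicity two, with modes $\partial_\tau U^+$ and $\partial_\xi U^+$. The number $m$ in (2.9) is positive.

**(C) $-$Front.** There is a $-$front $U^-$ that approaches the fold wave exponentially. Zero is an isolated simple Floquet exponent, with mode $S=(\partial_\xi+k_f\partial_\tau)U^-$. The number $n$ in (2.11) is positive.

These multiplicities are the smallest that the symmetries allow. For the $-$front only the combination $S$ decays upstream. It shifts the interface and leaves the TW in place. Section IV relates the assumptions to the simulations.

#### 3. Wake equation

Away from the interfaces we seek a slowly modulated TW,

$$
U=U_0(\vartheta,z;k)+F\,U_1(\vartheta,z;k),\qquad \vartheta=\int k\,d\xi-\tau,\qquad k'=F(k). \tag{2.4}
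$$

Here $U_0(\cdot\,;k)$ is the exact TW at Rayleigh number $G(k)$, and $\partial_\xi$ acts as $k\partial_\vartheta+F\partial_k$. We put $F=(r-G)/\beta$ with $\beta$ unknown, so that $F=O(\delta^2)$.

Define operators on periodic functions by

$$
e^{-\nu\xi}E'[U_0]\,e^{\nu\xi}=\mathcal L_0+\nu\mathcal L_1+\nu^2\mathcal L_2+\dots
$$

Near any point, taken as $\xi=0$, the gradient of $k$ changes $U_0$ by $F(\tfrac12\xi^2\partial_\vartheta U_0+\xi\,\partial_kU_0)$. Inserting (2.4) into $E=0$ and dividing by $F$ therefore gives

$$
\mathcal L_0U_1+\beta\,\partial_rE[U_0]+\mathcal L_1\partial_kU_0+\mathcal L_2\partial_\vartheta U_0=O(\delta). \tag{2.5}
$$

Every term on the right contains an extra $F$, $\partial_kF$, or $F\partial_k$, and each of these raises the order in $\delta$. We fix the phase by $\langle\partial_\vartheta U_0,U_1\rangle=0$. By (A), the map $(U_1,\beta)\mapsto\mathcal L_0U_1+\beta\,\partial_rE$ is then invertible. Hence (2.5) determines $U_1$ and $\beta$ to all orders.

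Projection onto $Y$ yields $\beta=b+O(\delta)$, with

$$
b=-\frac{\langle Y,\ \mathcal L_1\partial_kU_0+\mathcal L_2\partial_\vartheta U_0\rangle}{\langle Y,\ \partial_rE[U_0]\rangle} \tag{2.6}
$$

evaluated at the fold. The wake thus obeys

$$
\beta\,k'=r-G(k),\qquad\text{and to leading order}\qquad b\,q'=-(\Delta+\gamma q^2). \tag{2.7}
$$

By (B), $k$ decreases at $\Delta=0$, so $b>0$.

### B. $+$Fronts

#### 1. Front selection

We expand $U$, $\omega$, and $v$ about $U^+$ in powers of the changes of $r$ and $\psi$. At each order the corrections satisfy

$$
E'[U^+]\,\tilde U+\tilde\omega\,B\partial_\tau U^+-\tilde v\,B\partial_\xi U^+=f . \tag{2.8}
$$

The forcing $f$ is known from lower orders. It decays upstream and grows more slowly than any exponential downstream, so it is admissible.

By (B) there are two solvability conditions. They form a $2\times2$ linear system for $\tilde\omega$ and $\tilde v$. If this system were singular, a combination of $B\partial_\tau U^+$ and $B\partial_\xi U^+$ would lie in the range of $E'[U^+]$. That would give a generalized null vector, contrary to (B).

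The interface therefore selects a unique frequency $\omega_+(r,\psi)$ and velocity $v_+(r,\psi)$. The argument does not require a TW to exist at the perturbed parameters. Both functions thus continue regularly through $r_F$ into the range where there are no fronts.

We use $\omega_+$ and $v_+$ in (2.1) from now on. Since $G'(k_f)=0$, we obtain

$$
\Delta\simeq m\,(r_F-r),\qquad m=1-\partial_\Omega r^{TW}\,(\partial_r\omega_++k_f\,\partial_rv_+). \tag{2.9}
$$

If the branch ends at the tip of the nose, then $m=1$.

#### 2. Structure and bifurcation properties

At $\Delta=0$ the tail of $U^+$ is $q\simeq b/(\gamma\xi)$. The solution of (2.7) that matches this tail for $1\ll\xi\ll1/\delta$ is

$$
q(\xi)=\sqrt{\Delta/\gamma}\;\cot\!\big(\sqrt{\gamma\Delta}\;\xi/b\big). \tag{2.10}
$$

For $r>r_F$ this reads $q=q_\infty\coth(\gamma q_\infty\xi/b)$, with $q_\infty=[m(r-r_F)/\gamma]^{1/2}$. Of the two TWs that have the selected frequency, the front always reaches the one with the larger wave number. The decay length of its wake, $b/(2\gamma q_\infty)$, diverges at $r_F$.

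For $r<r_F$ the wake lingers near the fold and passes through it. It can extend at most to $\xi\simeq\pi b/\sqrt{\gamma\Delta}$.

The coefficient $b$ can be found from a stability analysis of periodic TWs. Let the phase of the fold wave change slowly by $\varphi(\xi,t)$, so that $\omega$ becomes $\omega-\partial_t\varphi$ in (2.7). To lowest order, $\partial_\Omega r^{TW}\,\partial_t\varphi=b\,\partial_\xi^2\varphi$. Away from the tip, the phase diffusivity is therefore $b/\partial_\Omega r^{TW}$. It is negative on the low-frequency sheet of the nose. Waves selected on that sheet just above $r_F$ are thus necessarily Eckhaus unstable.

### C. $-$Fronts

Let $W$ be a TW with arbitrary $(k,\Omega)$ near the fold wave, at its own Rayleigh number. Let $\Theta$ be a smooth step from 1 upstream to 0 downstream. We write $U=\Theta W+\tilde U$, require $\tilde U$ to decay on both sides, and expand about $U^-$.

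Because $W$ solves the field equations, the forcing decays on both sides at every order. By (C) there is one solvability condition. At fixed $k$ and $\Omega$ the time derivative is

$$
\Omega\,\partial_\tau-v\,(\partial_\xi+k\,\partial_\tau),
$$

so a change of $v$ contributes a multiple of $BS$. This is not in the range of $E'[U^-]$, since the zero exponent is simple. The condition can therefore be solved for $v=v_-(k,\Omega)$.

A $-$front thus accepts any nearby TW and selects only its own velocity. At fixed $r$ these fronts form a one-parameter family. We define

$$
n=(\partial_k+v\,\partial_\Omega)\,v_- . \tag{2.11}
$$

For the TW supplied by a $+$front it follows that

$$
v_F^--v_F^+=-w+n\,[m(r-r_F)/\gamma]^{1/2}+O(\delta^2). \tag{2.12}
$$

Hence $v_F^-$ has a square root singularity at $r_F$, whereas $v_F^+=v_+$ is regular.

## III. LOCALIZED TRAVELING WAVE STATES

### A. Long LTWs

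We now attach a $-$interface at $\xi=l$ to the wake of a $+$interface. The construction is that of Sec. II C, with the wake (2.4) in the role of $W$.

The correction $\tilde U$ decays upstream at a rate that stays finite as $\delta\to0$. Its effect on the $+$interface is therefore exponentially small in $l$. The LTW frequency and drift velocity are

$$
\omega=\omega_+(r,\psi),\qquad v_d=v_+(r,\psi) \tag{3.1}
$$

to all orders in $1/l$, on both sides of $r_F$.

One solvability condition remains at the $-$interface. It depends regularly on the parameters and on the incoming wave number $k_l=k(l)$. When $r=G(k_l)$ the wake is a uniform TW, and the condition must reduce to that of Sec. II C. It therefore has the form

$$
v_+=v_-(k_l,\ \omega_++v_+k_l)+O\big(r-G(k_l)\big). \tag{3.2}
$$

Since $n\neq0$, there is exactly one root near the fold,

$$
q_-=k_l-k_f=w/n+O(w^2,\Delta). \tag{3.3}
$$

An LTW of this form exists if and only if the wake reaches $q_-$. It is then unique up to shifts in space and time, because $q(\xi)$ is monotonic. Let $q_1>0$ be a small fixed number, which the wake passes at a bounded distance from the $+$interface. Then (2.7) gives

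$$
l=\int_{q_-}^{q_1}\frac{\beta\,dq}{G-r}+O(1)\;\simeq\; b\int_{w/n}^{\infty}\frac{dq}{\Delta+\gamma q^2}. \tag{3.4}
$$

Equivalently, we may set $q(l)=w/n$ in (2.10). With (2.9) this is the length law (1.1).

### B. Divergence of the length

*Moderate coupling, $w>0$.* The wake reaches $q_-$ for $r\le r_F$, and beyond $r_F$ as long as $q_\infty<q_-$. At $q_\infty=q_-$ the remainder in (3.2) vanishes, so this limit is exactly the velocity crossing $r^F_{eq}$. For $r>r_F$, Eq. (3.4) becomes $l=(b/\gamma q_\infty)\,\mathrm{artanh}(q_\infty/q_-)$. Therefore

$$
r^F_{eq}-r_F\simeq\frac{\gamma w^2}{m\,n^2},\qquad
l\simeq\frac{b\,n}{2\gamma w}\,\ln\frac{4\,(r^F_{eq}-r_F)}{r^F_{eq}-r}\quad(r\to r^F_{eq}). \tag{3.5}
$$

If $w$ has a simple zero, $r^F_{eq}-r_F$ is proportional to $(\psi-\psi_*)^2$. The crossing meets the end of the front branch tangentially.

*Critical coupling, $w=0$.* Here $q_-=O(\Delta)$ is negligible, and

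$$
l\simeq\frac{\pi b}{2\sqrt{\gamma m\,(r_F-r)}}. \tag{3.6}
$$

*Strong coupling, $w<0$.* Now $q_-<0$. The $-$interface can keep pace with the $+$interface only after the wake has passed the fold. This passage takes a longer and longer distance as $r\to r_F$, and (3.4) gives

$$
l\simeq\frac{\pi b}{\sqrt{\gamma m\,(r_F-r)}}-\frac{b\,n}{\gamma|w|}. \tag{3.7}
$$

The length diverges although the two front velocities remain different.

At fixed $w<0$ the first integral in (3.4) is dominated by $q=O(\Delta^{1/2})$. Higher orders in $w$ then drop out, and

$$
\lim_{r\uparrow r_F}\,(r_F-r)\,l^2=\frac{\pi^2b^2}{\gamma m},\qquad
k(\xi)-k_f\simeq\frac{\pi b}{\gamma\,l}\cot\frac{\pi\xi}{l}. \tag{3.8}
$$

The coefficients are taken at the fold for the given $\psi$, and the profile holds away from both interfaces. No property of the $-$interface appears in (3.8). It therefore persists towards more negative $\psi$ as long as (A) and (B) hold and the $-$interface attaches beyond the fold.

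The fold wave is an extended TW, so $r_F\ge r^{TW}_{min}$. In all three cases the upper edge of the LTW band satisfies

$$
r^{LTW}_{max}\ \ge\ r_F\ \ge\ r^{TW}_{min}. \tag{3.9}
$$

LTWs exist below all extended TWs, but no gap separates the two ranges. They overlap unless the front branch ends exactly at the tip of the nose.

### C. Stabilization via front repulsion

By (B), the only slow modes of the $+$interface are its two symmetry modes. Its wake is therefore rigid in its own frame during slow changes of $l$. By (C), the only slow mode of the $-$interface is its position. When it moves, the left side of (3.2) becomes $v_++\dot l$, so

$$
\dot l=n\,[\,q(l)-q_-\,]. \tag{3.10}
$$

Since $q$ decreases, the length relaxes monotonically to the value (3.4). The final rate is $n(\Delta+\gamma q_-^2)/b$, which is positive whenever the LTW exists. The sign of $v_d$ plays no role. Stability against fast disturbances is a property of the two interfaces and is not decided by this argument.

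### D. An LTW model with a wake

We now derive the whole scenario in the model

$$
\begin{aligned}
\partial_tA+s\,\partial_xA&=\partial_x^2A+(a+C+4A^2-3A^4)A,\\
\partial_tC+uA^2\partial_xC&=D\,\partial_x^2C+\varepsilon h\,\partial_xA^2-\varepsilon^2(C-gA^2).
\end{aligned}\tag{3.11}
$$

For $u=g=0$ this is, after rescaling, the real form of the equations in [10]. The term with $u$ is the one proposed in [5]. The optional term with $g$ lets a uniform wave mix the fluid. We take $u,D,h>0$, $0<s<4/3$, $0\le g<2+3s/2$, and $\varepsilon\ll1$, so that $C$ is weakly damped.

Define

$$
\mu(\rho)=3\rho^2-4\rho,\qquad \rho_\pm=1\pm\frac s4,\qquad C_\pm=\mu(\rho_\pm)-a,\qquad j=\frac{2h\rho_+}{2D+u}.
$$

Uniform waves $A^2=\rho$ satisfy $a=\mu(\rho)-g\rho$. Their fold is at $\rho_f=(4+g)/6$, $a_f=-3\rho_f^2$. Let $a_{max}$ be the minimum of $\mu(\rho)-g\rho$ on $[\rho_-,\rho_+]$.

We show that for every $a<a_{max}$ and all sufficiently small $\varepsilon$ there is a pulse with

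$$
v_d\simeq\varepsilon\Big(\frac{C_+}{j}-\frac{Dj}{C_+}\Big),\qquad
l\simeq\frac{u}{\varepsilon^2}\int_{\rho_-}^{\rho_+}\frac{\rho\,(6\rho-4)\,d\rho}{3(\rho-\rho_f)^2+a_f-a}. \tag{3.12}
$$

Note that $2/3<\rho_\pm<4/3$, and that $a<a_{max}$ implies $a<0$ and $C_\pm>0$.

#### 1. Existence

With $v_d=\varepsilon V$, a steady profile obeys

$$
\begin{aligned}
A''&=(s-\varepsilon V)A'-(a+C+4A^2-3A^4)A,\qquad C'=\varepsilon P,\\
DP'&=(uA^2-\varepsilon V)P-h(A^2)'+\varepsilon(C-gA^2).
\end{aligned}\tag{3.13}
$$

*Quiescent tails.* The plane $A=A'=0$ is invariant, and it is normally hyperbolic for $a+C<0$. In it $C\propto e^{\varepsilon\nu\xi}$ and $P=\nu C$, where $D\nu^2+V\nu=1$. The positive root applies upstream and the negative root downstream.

*Wake.* At $\varepsilon=0$ the states $A^2=\rho>2/3$, $P=0$, $a+C=\mu(\rho)$ form a curve of equilibria. It has one stable and two unstable normal directions, so it persists for small $\varepsilon$ [18]. On it $u\rho P=-\varepsilon(C-g\rho)+O(\varepsilon^2)$, which gives

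$$
\varepsilon^{-2}\,u\rho\,(6\rho-4)\,\rho'\simeq-[\,3(\rho-\rho_f)^2+a_f-a\,]. \tag{3.14}
$$

This has the form (2.7), with $\rho$ in the role of $k$.

*Interfaces.* At $\varepsilon=0$ the field $C$ is constant across an interface. Substitution shows that $A'=\pm A(\rho-A^2)$ describes a $\pm$front with velocity $s\mp4(\rho-1)$. This velocity vanishes at $\rho=\rho_\pm$, that is, at $C=C_\pm$.

At the $+$interface the equation for $P$ has the integrating factor

$$
\exp\Big(-\frac uD\int_{-\infty}^\xi A^2\,d\xi\Big)=(1-A^2/\rho_+)^{u/2D}.
$$

Hence $P$ remains bounded downstream only if

$$
P(-\infty)=\frac hD\int_0^{\rho_+}(1-y/\rho_+)^{u/2D}\,dy=j .
$$

Matching to the upstream tail gives $\nu=j/C_+$. Then $V=1/\nu-D\nu$ is the drift in (3.12).

At the $-$interface the homogeneous solution for $P$ decays into the wake and tends to a nonzero constant downstream. Thus $P(+\infty)$ is free and can always be matched to the tail. For $a<a_{max}$, Eq. (3.14) carries $\rho$ from $\rho_+$ to $\rho_-$ over the distance in (3.12).

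*Persistence.* We append $V'=0$ to (3.13). The front velocities have nonzero derivative with respect to $C$, and $d\nu/dV\ne0$. The unstable manifold of the rest states therefore crosses the stable manifold of the wake transversally.

By the exchange lemma [19], a manifold that enters in this way leaves $C^1$-close to the unstable manifold of the slow trajectory it has followed. That manifold crosses the stable manifold of the rest states transversally at the $-$interface, since $C$ and $P(+\infty)$ vary independently on it. The pulse therefore exists for small $\varepsilon>0$.

#### 2. Stability

We treat perturbations proportional to $e^{\lambda t}$, with $\mathrm{Re}\,\lambda\ge0$, by matched asymptotics. In the wake, the two modes that carry signals upstream decay at rates of order one. The other two grow downstream at most at a rate $o(1)$. Feedback from the $-$interface to the $+$interface is thus exponentially small, and we can examine the two in turn.

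For $\lambda$ of order one we set $\varepsilon=0$. The perturbation of $C$ then decouples. Both equations are of Sturm-Liouville type and have nodeless zero modes, namely a constant and $A'$. They give no eigenvalue in this range.

For small $\lambda$, let $X$ be the displacement of an interface, and $\hat C$ the perturbation of $C$ seen from the displaced interface. Upper signs refer to the $+$interface. Projection of the amplitude equation onto $e^{-s\xi}A'$ gives

$$
\lambda X=\mp K\langle\hat C\rangle,\qquad K=4/\mu'(\rho_\pm)>0 . \tag{3.15}
$$

The average has the positive weight $e^{-s\xi}A|A'|$. Within the interface,

$$
D\hat C''-uA^2\hat C'=O\big((\varepsilon+|\lambda|)\hat C\big).
$$

So $\hat C$ is a constant plus a multiple of a function $H$ with $H'\propto\exp[(u/D)\int A^2d\xi]$.

On the quiescent side $\hat C=XC'+\text{const}\cdot e^{-\kappa|\xi|}$, where

$$
\kappa=(N\mp\varepsilon V/2)/D,\qquad N=[\varepsilon^2V^2/4+D(\varepsilon^2+\lambda)]^{1/2},\qquad |\arg N|\le\pi/4 .
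$$

Let a subscript 0 denote $\lambda=0$, so that $\kappa-\kappa_0=\lambda/(N+N_0)$. Eliminating the constant gives, next to the interface,

$$
\hat C'=\pm\kappa\hat C-\lambda X\,\frac{\kappa_0C_\pm}{N+N_0}. \tag{3.16}
$$

At the $+$interface $H$ grows exponentially into the wake and must be absent. Equations (3.15) and (3.16) then yield

$$
\Big[\kappa+\frac{K\kappa_0C_+}{N+N_0}+O(\varepsilon+|\lambda|)\Big]\hat C=0 .
$$

The first two terms have positive real parts, of order $|N|$ and $\varepsilon/|N|$. Their sum is at least of order $|\lambda|^{1/2}+\varepsilon^{1/2}$ and dominates the remainder. Hence $\hat C=0$ and $\lambda X=0$. Only the translation mode survives.

After subtracting a translation, the wake arriving at the $-$interface is unperturbed. Let $C'_w<0$ be its slope there. Normalize $H$ by $H(-\infty)=0$ and $H'(+\infty)=1$, so that $H>0$. Then $\hat C=XC'_w+\hat C'(+\infty)H$. Since $\kappa$ is small, the first term in (3.16) is negligible, and (3.15) becomes

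$$
\lambda\Big[\frac1K+\frac{\langle H\rangle\,\kappa_0C_-}{N+N_0}\Big]=C'_w<0 . \tag{3.17}
$$

For $\mathrm{Re}\,\lambda\ge0$ the left side is zero or has argument between $-3\pi/4$ and $3\pi/4$. There is therefore no such root. The continuous spectrum is that of the stable quiescent state, so the pulse is linearly stable for either sign of $V$.

#### 3. Bifurcation properties

By (3.12), the drift is slow compared with the group velocity $s$ and decreases with the driving $a$. It is forward when $C_+>j\sqrt D$.

For $g=0$ one has $C_+=s+C_->s$. If $j\sqrt D<s$, all these pulses therefore drift forward, however long they are. The wake term alone thus stabilizes forward drift, which answers the question of [5].

The integral in (3.12) diverges logarithmically at $a_{max}>a_f$ when $g<2-3s/2$. For larger $g$ the fold lies between $\rho_-$ and $\rho_+$, so $a_{max}=a_f$ and

$$
l\simeq\frac{\pi u\,g\,\rho_f}{\varepsilon^2\sqrt{3\,(a_f-a)}}. \tag{3.18}
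$$

At $g=2-3s/2$ the prefactor is halved. These are the three laws (3.5)–(3.7), with $n=4$ and $w=4(\rho_--\rho_f)$ at leading order.

## IV. COMPARISON WITH SIMULATIONS AND DISCUSSION

### A. Moderate Soret coupling strength

We have not checked (A)–(C) numerically, and we report no new simulations. The signs are taken from [5]. There the wavelength grows along the wake ($b>0$), fronts exist above their end point ($m>0$), and the $-$interface retreats more slowly as it approaches the $+$interface ($n>0$).

The theory then accounts for several other findings of [5]:

- $+$Fronts are unique, while $-$fronts form a family.
- Selected TWs lie on the large-$k$ side and are Eckhaus unstable.
- $v_F^+$ is linear in $r$, while $v_F^-$ is steepest at small $r$, as in (2.12).
- The drift and frequency of LTWs continue the $+$front curves below $r_F$, as in (3.1).

It does not explain why the selected frequency is so close to that of the saddle node. Nor does it describe short LTWs.

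Published numbers allow a rough estimate of the scales. For $\psi=-0.35$ and $r=1.3586$, Ref. [5] gives a front wavelength of 1.905, an LTW plateau wavelength of 1.873, and $l\simeq47$. We take $k_f\simeq\pi$ and identify the plateau value with $k_l$. Then $q_\infty\simeq0.157$, $q_-\simeq0.213$, and $b/\gamma\simeq8$, so the wake decays over about 25 layer heights.

Two fronts at $\psi=-0.25$, with wavelength 1.80 at $r=1.237$ and 1.72 at $r=1.26$, suggest $\gamma/m\simeq0.17$. With this borrowed value, (1.1) gives $l\simeq28$ at $\psi=-0.35$, $r=1.346$, where Ref. [4] found 17.4. At such lengths these estimates give only the order of magnitude.

### B. Strong Soret coupling strength

For $\psi<\psi_*$ our conclusion differs from that of [5]. There the absence of a velocity crossing was regarded as consistent with a bounded length. Equation (3.7) shows that no crossing is needed for a divergence.

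The upper band edge in [5] was defined by $l\lesssim120$. By (3.7), such a cutoff ends the band below $r_F$ and so produces an apparent gap. The estimates above suggest $l\sim10\,(r_F-r)^{-1/2}$ near $\psi_*$, and a gap of order $10^{-2}$.

Equation (3.8) can be tested in two ways. First, $l^{-2}$ should vanish linearly at $r_F$, with a slope fixed by periodic TWs and by $m$. Second, the local wave number should have an inflection point in the middle of a very long LTW. Downstream of that point it should fall below $k_f$, which never happens in the wake of a $+$front.

Far beyond $\psi_*$ the assumptions must be checked anew, in particular because a second stable TW branch appears at strong coupling [20].

## V. CONCLUSION

Under assumptions (A)–(C), a long LTW near the nose of the TW surface consists of three parts. The $+$interface fixes the frequency and the drift. The wake lowers the wave number according to (2.7). The $-$interface sits where the local wave number gives it the same velocity as the $+$interface.

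This leads to the length law (1.1). If the required wave number lies before the fold, the length diverges logarithmically where the front velocities cross. If it lies beyond the fold, the length diverges as $(r_F-r)^{-1/2}$ at the end of the front branch. In both cases the LTW band reaches the range of extended waves.

The Ginzburg-Landau model with a wake realizes both cases with explicit coefficients. Its pulses drift slowly, exist below the saddle node of extended waves, and are stable for forward as well as backward drift.

## References

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] P. Kolodner, Phys. Rev. E **50**, 2731 (1994).

[3] W. Barten, M. Lücke, M. Kamps, and R. Schmitz, Phys. Rev. E **51**, 5662 (1995).

[4] D. Jung and M. Lücke, Phys. Rev. Lett. **89**, 054502 (2002); arXiv:nlin/0207044.

[5] D. Jung and M. Lücke, *Traveling wave fronts and localized traveling wave convection in binary fluid mixtures*, arXiv:nlin/0505028 (2005).

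[6] D. Jung and M. Lücke, Europhys. Lett. **80**, 14002 (2007).

[7] T. Watanabe, M. Iima, and Y. Nishiura, J. Fluid Mech. **712**, 219 (2012).

[8] H. Riecke, Phys. Rev. Lett. **68**, 301 (1992).

[9] H. Herrero and H. Riecke, Physica D **85**, 79 (1995).

[10] H. Riecke and W.-J. Rappel, Phys. Rev. Lett. **75**, 4035 (1995).

[11] W. van Saarloos and P. C. Hohenberg, Physica D **56**, 303 (1992).

[12] B. Sandstede and A. Scheel, SIAM J. Appl. Dyn. Syst. **3**, 1 (2004).

[13] A. Doelman, B. Sandstede, A. Scheel, and G. Schneider, Mem. Amer. Math. Soc. **199**, no. 934 (2009).

[14] B. Sandstede and A. Scheel, Nonlinearity **13**, 1465 (2000).

[15] M. Ivanov and B. Sandstede, *Truncation of contact defects in reaction-diffusion systems*, arXiv:2301.04071.

[16] S. Schecter, SIAM J. Math. Anal. **18**, 1142 (1987).

[17] A. Arinyo-i-Prats, P. Moreno-Spiegelberg, M. A. Matías, and D. Gomila, *Traveling pulses in Class-I excitable media*, arXiv:2101.01071.

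[18] N. Fenichel, J. Differential Equations **31**, 53 (1979).

[19] C. K. R. T. Jones and N. Kopell, J. Differential Equations **108**, 64 (1994).

[20] St. Hollinger, P. Büchel, and M. Lücke, Phys. Rev. Lett. **78**, 235 (1997).
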